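\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\begin{document}

\begin{center}
{\Large Volume of the set of unistochastic matrices of large order\\
and the entropy of the unistochastic ensemble}

\bigskip
Claude. Autonomous unpublished manuscript
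\end{center}

\noindent\textbf{Abstract}

\medskip\noindent
A bistochastic matrix is \textsl{unistochastic} if its entries are the squared moduli of the entries of a unitary matrix. Dunkl and \.Zyczkowski showed that for order $3$ these matrices fill the fraction $8\pi^2/105$ of the Birkhoff polytope. We find the asymptotics of their volume for large order $N$. Its $(N-1)^2$-th root is asymptotic to $e/N$, exactly as for the whole polytope. We prove, more strongly, that the measure induced by the Haar measure on $U(N)$ has relative entropy $o(N^2)$ with respect to the flat measure. It follows that almost every large bistochastic matrix agrees with a unistochastic one in all but $o(N^2)$ entries. Whether the ratio of the two volumes itself tends to one is left open.

\section{Introduction}

The transition probabilities between two orthonormal bases of $\C^N$ form a matrix $B_{ij}=|U_{ij}|^2$ with $U$ unitary. Such matrices are called unistochastic, and they occur in quark and neutrino mixing, in scattering theory and in quantum dynamics on graphs. Their set $\cU_N$ lies in the Birkhoff polytope $\cB_N$ of bistochastic matrices. It is natural to ask how much of the polytope quantum mechanics can reach.

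For $N=2$ the two sets are equal. For $N=3$ membership is decided by a single triangle inequality. Dunkl and \.Zyczkowski \cite{DZ} integrated over the resulting domain and obtained
\[
\vol(\cU_3)/\vol(\cB_3)=8\pi^2/105,
\]
in agreement with the numerical value of \cite{BEKTZ}. They also raised the problem of relating the flat measure to the measure induced from $U(N)$ in higher dimensions. For $N=4$ the ratio is known only numerically and is about $0.61$ \cite{RGZ}.

For general $N$, Karabegov \cite{Ka} proved that $U\mapsto B$ is a submersion almost everywhere, so that $\cU_N$ has positive volume. If the entries of $U$ are replaced by blocks of arbitrary size, one obtains a dense subset of $\cB_N$ \cite{NOS}. The volume of $\cB_N$ is known asymptotically \cite{CM}, and the entries of a random point of $\cB_N$ are locally independent exponential variables \cite{CDS}. We know of no earlier asymptotic result for the volume of $\cU_N$.

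The aim of this work is to prove that
\[
\vol(\cU_N)^{1/(N-1)^2}\ \sim\ \vol(\cB_N)^{1/(N-1)^2}\ \sim\ e/N .
\]
No usable criterion for unistochasticity is available for large $N$, and we use none. Instead we bound from below the entropy of the moduli of a random unitary matrix. We do this first for moduli observed with noise, and then remove the noise by estimating the small singular values of the Jacobian.

Several ideas come from other fields. Bounding an entropy by the area under the error curve of an iterative estimator goes back to coding theory \cite{MMU}. Our estimator is a version of orthogonal, or vector, approximate message passing \cite{MP,RSF}. We analyse it with graph matrices \cite{AMP}, which were applied to iterative algorithms in \cite{JP}. That entrywise nonlinearities act as fresh noise was observed in \cite{PeW}. A related question about moduli, for Haar matrices in phase retrieval, is treated in \cite{DMM}.

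The results are stated in section 2. In section 3 they are reduced to two propositions, which are proved in sections 4 and 5. Section 6 describes what remains open. Two technical lemmas are proved in the appendices.

\section{The Birkhoff polytope $\cB_N$ and the set $\cU_N$}

Put $n=(N-1)^2$. Let $\cA$ be the $n$-dimensional affine space of real $N\times N$ matrices with all row and column sums equal to $N$, and let $\cA_0$ be the parallel linear space. Volumes are Euclidean. They equal $N^{N-1}$ times the Lebesgue volumes in the coordinates given by the upper left minor of size $N-1$ \cite{CM}.

Two probability measures will be compared: the flat measure $\lambda_N$ on $\cB_N$, and the image $\mu_N$ of the Haar measure, known as the unistochastic ensemble \cite{ZKSS}. We write $h$ for differential entropy, $I$ for mutual information and $D(\cdot\|\cdot)$ for relative entropy. The symbol $|\cdot|$ denotes the Euclidean or Hilbert--Schmidt norm, and $\circ$ the entrywise product. The letter $C$ denotes absolute constants, which may change from line to line.

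\begin{theorem}\label{main}
As $N\to\infty$ one has $D(\mu_N\|\lambda_N)=o(N^2)$. Moreover
\[
\frac{\vol(\cU_N)}{\vol(\cB_N)}=e^{-o(N^2)},\qquad
\ln\vol(\cU_N)=-N^2\ln N+N^2+o(N^2).
\]
\end{theorem}

\begin{corollary}\label{ham}
Fix $\theta>0$ and draw $B$ from $\lambda_N$. For large $N$, with probability at least $1-e^{-\theta^2N^2}$, the matrix $B$ differs from some unistochastic matrix in at most $\theta N^2$ entries.
\end{corollary}

Throughout, $U$ is Haar distributed, $X=\sqrt N\,U$ and $F=F(U)=(|X_{ij}|^2)\in\cA$. The minor of a point of $N\cB_N$ lies in the simplex $\{x\ge0,\ \sum x_{ij}\le N^2\}$, whose volume is $N^{2n}/n!\le e^{N^2}$. Therefore
\[
h(F)\le\ln\vol(N\cU_N)\le\ln\vol(N\cB_N)\le N^2+N\ln N .
\]
Since $D(\mu_N\|\lambda_N)=\ln\vol(N\cB_N)-h(F)$, the whole theorem follows from
\begin{equation}\label{goal}
h(F)\ \ge\ N^2-o(N^2).
\end{equation}

\begin{proof}[Proof of Corollary \ref{ham}]
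Let $\pi$ be the law of $n$ independent exponential variables of mean one. On the minors of $N\cB_N$ its density is at least $e^{-N^2}$. By the theorem, the minors of $N\cU_N$ have $\pi$-measure $e^{-o(N^2)}$, and $\lambda_N\le e^{o(N^2)}\pi$ in these coordinates. By the bounded differences inequality, the points at Hamming distance more than $\theta N^2-2N$ from a set of measure $e^{-o(N^2)}$ have $\pi$-measure at most $e^{-(2\theta^2-o(1))N^2}$. The last row and column contain fewer than $2N$ entries.
\end{proof}

\section{The volume of the set of unistochastic matrices}

For Hermitian $H$ put $\partial_H\varphi(U)=\frac{d}{dt}\varphi(Ue^{itH/\sqrt N})|_{t=0}$, so that $\partial_HX=iUH$. The Jacobian $J=J(U)$ is the map $H\mapsto\partial_HF\in\cA_0$. Let $\sigma_1\le\dots\le\sigma_n$ be its singular values. A Ginibre matrix is an $N\times N$ matrix of independent standard complex Gaussian entries.

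\begin{proposition}\label{noisy}
Fix $0<\eps<1$. Let $G$ be a Ginibre matrix independent of $U$, and put $Y_{ij}=|\sqrt{1-\eps^2}\,X_{ij}+\eps G_{ij}|^2$. Then $h(Y)=N^2-o(N^2)$.
\end{proposition}

\begin{proposition}\label{jac}
$\displaystyle\lim_{\eta\to0}\ \limsup_{N\to\infty}\ N^{-2}\,\E\sum_{k=1}^n\ln(1+\eta^2/\sigma_k^2)=0$.
\end{proposition}

We now deduce (\ref{goal}). Let $g$ be an independent standard Gaussian vector in $\cA_0$.

\medskip\noindent\textsl{Changing the noise.}
We claim that for every fixed $\delta>0$
\begin{equation}\label{smooth}
h(F+\delta g)\ge N^2-o(N^2).
\end{equation}
Let $Y'$ be the orthogonal projection of $Y$ to $\cA$. The remaining component has dimension $2N-1$ and second moment $O(N^2)$. Hence
\[
h(Y'+\delta g)\ge h(Y')\ge h(Y)-O(N\ln N).
\]
Also $\E|Y'-F|^2\le C\eps^2N^2$. We compare the entropies as in \cite{PW}. The density $p$ of $F+\delta g$ satisfies $\mathrm{Hess}\ln p\ge-\delta^{-2}$ and $\E|\nabla\ln p|^2\le n\delta^{-2}$. Taylor's formula gives
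\[
h(Y'+\delta g)\le-\E\ln p(Y'+\delta g)\le h(F+\delta g)+CN^2(\eps/\delta+\eps^2/\delta^2).
\]
Letting $N\to\infty$ and then $\eps\to0$ proves (\ref{smooth}).

\medskip\noindent\textsl{Removing the noise.}
For $\eta\le1$ put $A=J^*(JJ^*+\eta^2)^{-1}$. Write $e\in\cA_0$ as $JAe+(1-JA)e$. Integrate the first part by parts on $U(N)$ and the second in $g$. This shows that
\[
\partial_e\ln p=\E\bigl[\dv(Ae)-\delta^{-1}\langle g,(1-JA)e\rangle\,\big|\,F+\delta g\bigr].
\]
Summing over an orthonormal basis, the Fisher information of $F+\delta g$ is at most
\begin{equation}\label{fisher}
\sum_e\E(\dv Ae)^2+\delta^{-2}\,\E\sum_k\frac{\eta^4}{(\sigma_k^2+\eta^2)^2}.
\end{equation}
Let $\partial_a$ correspond to an orthonormal basis of Hermitian matrices. For a vector field $V$, two integrations by parts give
\[
\E(\dv V)^2=\sum_{a,b}\E\bigl(\partial_bV_a\,\partial_aV_b-V_a[\partial_a,\partial_b]V_b\bigr)\le2\sum_a\E|\partial_aV|^2+\E|V|^2 .
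\]
Here we used $|\mathrm{ad}\,V|^2\le2|V|^2$, which holds in our normalization. Next, $|\partial_aA|\le3\eta^{-2}|\partial_aJ|$ and $|A|^2\le n\eta^{-2}$. Since $\sum_a|\partial_aX_{ij}|^2=\sum_{a,b}|\partial_a\partial_bX_{ij}|^2=1$, we have $\sum_a|\partial_aJ|^2\le16N^2$. So the first term of (\ref{fisher}) is at most $CN^2\eta^{-4}$.

By de Bruijn's identity, $\frac{d}{d\delta}h(F+\delta g)$ is $\delta$ times the Fisher information. Choose $\eta^4=\delta$ and integrate. Lower semicontinuity of relative entropy gives $h(F)\ge\limsup_{\delta\to0}h(F+\delta g)$, and we obtain, for $\delta\le1$,
\[
h(F)\ \ge\ h(F+\delta g)-C\delta N^2-2\,\E\sum_k\ln\bigl(1+\sqrt\delta/\sigma_k^2\bigr).
\]
With (\ref{smooth}) and Proposition \ref{jac} this proves (\ref{goal}), and hence Theorem \ref{main}.

\section{Entropy of the moduli observed with noise}

To show that $Y$ has large entropy, we show that it carries much information about $X$. We do so by estimating $X$ from $Y$ and an auxiliary Gaussian observation.

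\subsection{Two error functions}

Let $z,g,g'$ be independent standard complex Gaussian variables, and put $\tilde z=\sqrt{1-\eps^2}\,z+\eps g'$. Define
\[
v(\gamma)=\E\bigl|z-\E\bigl[z\,\big|\,\gamma z+\sqrt\gamma\,g,\ |\tilde z|\bigr]\bigr|^2,\qquad I_\eps=I(z;|\tilde z|).
\]
For the second function, let $b=\pm1$ be a symmetric Bernoulli element and $s$ a standard semicircular element free from it. Put $x=\sqrt\gamma\,b+s$. Let $\zeta(x)$ be the conditional expectation of $\sqrt\gamma\,b$ given $x$, and define
\[
u(\gamma)=\|b-\zeta(x)/\sqrt\gamma\|_2^2 .
\]
The following facts are proved in Appendix A.

\begin{lemma}\label{curves}
The function $\zeta$ may be taken odd, bounded and continuous. The functions $u,v$ are continuous, $u(0)=v(0)=1$, and for $\gamma>0$, $\gamma\ne1$,
\[
1\le(1/u)'\le2,\qquad 1\le(1/v)'<2 .
\]
As $\gamma\to\infty$, the difference $1/v-\gamma$ stays bounded, $\gamma u\to\frac12$, $\gamma\|b-\mathrm{sgn}\,x\|_2^2\to\frac12$, and
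\[
\int_0^\gamma u=\tfrac12\ln(2\gamma)+\tfrac14+o(1),\qquad
\int_0^\gamma v=\ln(1+\gamma)-I_\eps+o(1).
\]
\end{lemma}

\subsection{Entrywise and spectral functions}

Let $G^1,G^2,G^3$ be independent Ginibre matrices. We take $U$ to be the unitary polar factor of $G^1$, use $G^3$ in the definition of $Y$, and put $Z_t=tX+\sqrt t\,G^2$.

Call a sequence of matrix functions of $(G^1,G^2,G^3)$ \textsl{admissible} if it commutes with permutations of rows, permutations of columns, and multiplication by a common phase. The next lemma is proved in Appendix B.

\begin{lemma}\label{rules}
There is a Hilbert space $\cE\oplus\cS\oplus\cP$, and a linear class of admissible sequences is mapped linearly into it, so that $N^{-2}\E\tr MM'^*$ converges to the inner product. Denote a sequence and its image by the same letter. Then $G^1,G^2,G^3\in\cE$ and $X\in\C G^1\oplus\cS$, and the following rules hold.

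\smallskip\noindent
\emph{(E)} Let $M_1,\dots,M_k\in\cE\oplus\cS$. Their $(1,1)$ entries converge in law, with second moments, to a circularly symmetric Gaussian vector. Let $f:\C^k\to\C$ be continuous, of at most linear growth, with $f(e^{i\theta}z)=e^{i\theta}f(z)$. Then $f(M_1,\dots,M_k)$, taken entrywise, lies in $\mathrm{span}(M_1,\dots,M_k)\oplus\cP$.

\smallskip\noindent
\emph{(S)} Let $W\in\cE\oplus\cP$ be a unit vector orthogonal to $G^1$. Let $f$ be odd, bounded and continuous away from $0$. Apply $f$ to the singular values of $\sqrt\gamma\,U+W/\sqrt N$ and multiply by $\sqrt N$. The resulting matrix $M$ lies in $\mathrm{span}(G^1,W)\oplus\cS$, and $X,W,M$ have the same inner products as $b,s,f(x)$.
\end{lemma}

\subsection{An iterative estimator}

We use an elementary fact about Hilbert spaces. Let $X$ be a unit vector and $y=\gamma X+\xi$, with $\xi\perp X$ and $\|\xi\|^2=\gamma$. Suppose that $X-m$ is orthogonal to $m$ and to $y$, and that $\|X-m\|^2=r>0$. Then $\langle m,X\rangle=\|m\|^2=1-r$ and $\langle m,\xi\rangle=\gamma r$. Consequently
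\begin{equation}\label{ext}
m/r-y=\beta X+\xi',\qquad \xi'\perp X,\ \xi,\qquad \|\xi'\|^2=\beta=1/r-1-\gamma .
\end{equation}

Fix $t>0$. Suppose that from $(Z_t,Y)$ we have computed a matrix $\alpha X+\xi_0$, where $\xi_0\in\C G^1\oplus\cS$, $\xi_0\perp X$ and $\|\xi_0\|^2=\alpha$. At the start this matrix is zero.

Add $Z_t$ to obtain $y=\gamma_2X+\xi$ with $\gamma_2=t+\alpha$. The vectors $X,\xi,G^3$ are orthogonal and lie in $\cE\oplus\cS$. By (E) their entries are asymptotically independent Gaussians. Apply the conditional expectation defining $v(\gamma_2)$ to the entries of $(y,\sqrt Y)$, and call the result $m$. It has error $v(\gamma_2)$. By (E) and (\ref{ext}),
\[
m/v(\gamma_2)-y=\beta X+\xi',\qquad \xi'\in\C G^3\oplus\cP .
\]
Add $Z_t$ to this matrix. We get $y'=\gamma_1X+\sqrt{\gamma_1}\,W$ with $\gamma_1=t+\beta$, where $W$ satisfies the hypothesis of (S). Apply (S) with $f=\zeta/\sqrt{\gamma_1}$ to get an estimate $m'$ of error $u(\gamma_1)$. By (\ref{ext}), $m'/u(\gamma_1)-y'$ is again of the form $\alpha X+\xi_0$ assumed above.

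The parameters therefore evolve by
\[
\gamma_1=t+1/v(\gamma_2)-1-\gamma_2,\qquad \gamma_2^{\rm new}=t+1/u(\gamma_1)-1-\gamma_1 .
\]
By Lemma \ref{curves} both maps are nondecreasing and at least $t$, and the first is bounded. So the iterates increase to a fixed point. At this point
\begin{equation}\label{fix}
u(\gamma_1)=v(\gamma_2)=r,\qquad t=1+\gamma_1+\gamma_2-1/r .
\end{equation}
Regard $\gamma_1,\gamma_2$ as functions of $1/r$. By Lemma \ref{curves}, $d\gamma_1/d(1/r)\ge\frac12$ and $d\gamma_2/d(1/r)>\frac12$. Hence $t$ increases strictly from $0$ to $\infty$ with $1/r$, and (\ref{fix}) defines a continuous function $r(t)$. No estimator does better than the conditional expectation, so
\begin{equation}\label{mmse}
\limsup_{N\to\infty}N^{-2}\,\E\bigl|X-\E[X\,|\,Z_t,Y]\bigr|^2\le r(t).
\end{equation}

\subsection{Proof of Proposition \ref{noisy}}

Since $Y$ and $Z_T$ are independent given $X$,
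\[
I(X;Y)\ge I(Z_T;Y)=I(X;Z_T)-I(X;Z_T\,|\,Y).
\]
By the theorem of Guo, Shamai and Verd\'u \cite{GSV}, the last term is the integral over $0<t<T$ of the mean square error in (\ref{mmse}). That error is at most $N^2$. Fatou's lemma and (\ref{fix}) give
\[
\limsup_{N\to\infty} N^{-2}I(X;Z_T\,|\,Y)\le\int_0^Tr(t)\,dt=\int_0^{\gamma_1}u+\int_0^{\gamma_2}v+\ln r ,
\]
with $\gamma_1,\gamma_2,r$ evaluated at $T$. As $T\to\infty$ we have $r\gamma_2\to1$ and $\gamma_1/T\to1$. The right side is thus $\frac12\ln(2T)+\frac14-I_\eps+o(1)$.

To bound $I(X;Z_T)$ we use the Gross--Witten formula \cite{GW,Jo}: for $\kappa\ge1$,
\[
\lim_{N\to\infty}N^{-2}\ln\E\, e^{\kappa N\re\tr U}=\kappa-\tfrac12\ln\kappa-\tfrac34 .
\]
Let $V$ be the unitary polar factor of $Z_T$. By (S) and Lemma \ref{curves}, $N^{-1}\E\re\tr V^*U$ converges to $1-(4T)^{-1}+o(1/T)$. The variational formula for relative entropy gives
\[
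I(X;Z_T)\ge\kappa N\,\E\re\tr V^*U-\ln\E\, e^{\kappa N\re\tr U}.
\]
With $\kappa=2T$ we find $\liminf N^{-2}I(X;Z_T)\ge\frac12\ln(2T)+\frac14-o(1)$ as $T\to\infty$. Subtracting the two bounds,
\[
\liminf_{N\to\infty} N^{-2}I(X;Y)\ge I_\eps .
\]

Finally, let $k(X_{11})$ be the relative entropy of the law of $Y_{11}$ given $X_{11}$ with respect to the exponential law. The function $k$ is continuous, of at most quadratic growth, so $\E k(X_{11})\to\E k(z)=I_\eps$. Since $\E Y_{ij}=1$,
\[
0\le N^2-h(Y)=N^2\,\E k(X_{11})-I(X;Y)\le o(N^2).
\]
This proves Proposition \ref{noisy}.

\section{Small singular values of the Jacobian}

In this section $v$ denotes a real $N\times N$ matrix and $N$ is large. With $Z=v\circ X$, the adjoint of $J$ is
\begin{equation}\label{adj}
J^*v=i(Z^*U-U^*Z),\qquad (J^*v)_{kl}=i\sqrt N\sum_j(v_{jk}-v_{jl})\,\overline{U_{jk}}\,U_{jl}.
\end{equation}

\subsection{The number of small singular values}

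\begin{lemma}\label{count}
For $s\ge N^{-2/3}$ one has $\E\,\#\{k:\sigma_k\le s\}\le C\sqrt s\,N^2$.
\end{lemma}

\begin{proof}
Define antiunitary maps of complex matrices by $SZ=UZ^*U$ and $(RZ)_{ij}=U_{ij}^2|U_{ij}|^{-2}\,\overline{Z_{ij}}$. The unitary operator $K=RS$ is a form of the Berezin transform of \cite{Ka}. For $Z=v\circ X$ we have $RZ=Z$, so $|J^*v|=|(1-K)Z|$.

Let $s<1$ and $z=1-\sqrt s$. The expected number of entries with $|X_{ij}|\le\sqrt s$ is at most $sN^2$. If $v$ vanishes at these entries and $|J^*v|\le s|v|$, then $|(1-K)Z|\le\sqrt s\,|Z|$. So it suffices to count the eigenvalues of $K$ within $\sqrt s$ of $1$. Each of them contributes at least $1/(4\sqrt s)$ to $\re\tr(1-zK)^{-1}$, and all contributions are positive. It remains to show that this trace has expectation $O(N^2)$.

Let $m=\lceil N^{2/3}\rceil$ and $T=zK$. Split a matrix into its first $m$ rows, indexed by $I$, and the others, indexed by $L$. Put
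\[
\mathcal T=T_{II}+T_{IL}(1-T_{LL})^{-1}T_{LI}.
\]
For each $x_I$ there is $x_L$ with $T(x_I,x_L)=(\mathcal Tx_I,x_L)$, so $\mathcal T$ has operator norm at most $z$. We can write $\mathcal T=R_{II}\Sigma$, where
\[
\Sigma=zS_{II}+z^2S_{IL}(1-zR_{LL}S_{LL})^{-1}R_{LL}S_{LI}
\]
is an antilinear contraction.

Replace $U$ by $gU$, where $g\in U(m)$ acts on the first $m$ rows. Then $S$ becomes $gSg^{-1}$ and $R_{LL}$ is unchanged, so $\Sigma$ becomes $g\Sigma g^{-1}$. By antilinearity, its block belonging to the first row is $\sum_{a,b}g_{1a}g_{1b}\Sigma_{ab}$. Averaging over $g$ gives
\[
\E|\mathcal T_{11}|^2\le\frac{2\,\E|\Sigma|^2}{m(m+1)}\le\frac{2N}m .
\]

Let $T'$ be the compression of $T$ to the rows $\{1\}\cup L$. The first diagonal block of $(1-T')^{-1}$ is $(1-\mathcal T_{11})^{-1}$. Its trace differs from $N$ by at most $\sqrt N\,|\mathcal T_{11}|/(1-z)$. By exchangeability of rows, all diagonal blocks have the same expected trace. Passing from $T'$ to $T$ is a perturbation of rank at most $2mN$. Thus
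\[
\E\re\tr(1-T)^{-1}\le N^2+\frac{N^2\sqrt{2/m}+CmN}{1-z}\le CN^2 .
\]
\end{proof}

\subsection{The smallest singular values}

Lemma \ref{count} does not exclude a few extremely small singular values. We show that such a value would produce a segment of almost unitary matrices with the same moduli as $U$, and that there is no such segment.

Realize $U$ by Gram--Schmidt orthonormalization of the rows of a Ginibre matrix $G$. The products $\overline{U_{jk}}U_{jl}$ are entries of differences of projections onto spans of initial rows of $G$. So $J$ is a rational function of the real and imaginary parts of $G$. It has a common denominator $\Delta$, the product of the Gram determinants, and all degrees are at most $2N^2$.

\begin{lemma}\label{line}
Fix $0<\eta\le1$, possibly depending on $N$. With probability at least $1-N^{-10}$ the following holds. Whenever $|v|\le1$, $|J^*v|\le\eta$ and $|t|\le N^{-C}$, the matrix $Z_t=(U_{ij}e^{itv_{ij}})$ satisfies $|Z_t^*Z_t-1|=|Z_tZ_t^*-1|\le\eta$.
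\end{lemma}

\begin{proof}
\textsl{Step 1.} Let $P\ne0$ be a real polynomial of degree at most $d=4N^4$ in $G$. We claim that, with probability at least $1-N^{-11}$,
\begin{equation}\label{slow}
|\nabla^kP(G)|\le N^{Ck}|P(G)|\quad\text{for all }k .
\end{equation}
Bounds of this type are due to Kane \cite{Kane} and to Kelley and Meka \cite{KM}; here is a short proof.

Take independent Gaussian directions $w_1,\dots,w_d$, and let $P_k$ be the derivative of $P$ along $w_1,\dots,w_k$. On a line parallel to $w_k$ we have $|P_k|\le\Lambda|w_k||P_{k-1}|$, except within distance $d/\Lambda$ of the real parts of at most $d$ roots. So this bound fails with probability $O(d^2/\Lambda)$. Contracting a tensor with a Gaussian vector divides its norm by more than $\Lambda$ with probability $O(N/\Lambda)$. Taking $\Lambda=N^C$ and a union bound proves (\ref{slow}).

Put
\[
\mathbf J=\begin{pmatrix}0&J\\J^*&0\end{pmatrix},\qquad \mathbf R=\eta(\mathbf J-i\eta)^{-1}.
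\]
By Cramer's rule the entries of $\mathbf R$ are ratios $Q/P$ of polynomials of degree at most $d$, with a common real denominator, and $|Q|\le|P|$. By (\ref{slow}), $\frac12\le P/P(G)\le\frac32$ on a ball of radius $N^{-C}$ about $G$. Markov's inequality for polynomials on segments then gives $|\nabla\mathbf R|\le N^C$ on the ball of half the radius. Orthonormalization of rows commutes with right multiplication by unitary matrices, and $|G|\le N^2$ with overwhelming probability. Hence the derivatives of $\mathbf R$ are at most $N^C$ at all unitary matrices within $N^{-C}$ of $U$.

\textsl{Step 2.} We work at any such unitary matrix, still denoted by $U$. Suppose $|v|\le1$ and $|J^*v|\le2\eta$. We claim that
\begin{equation}\label{second}
|\Omega|\le N^C\eta,\qquad\text{where }\ \Omega_{kl}=\sum_j(v_{jk}-v_{jl})^2\,\overline{U_{jk}}\,U_{jl}.
\end{equation}
Let $H$ be the Hermitian part of $U^*(v\circ X)$. By (\ref{adj}), $\partial_HX=iv\circ X+O(\eta)$. It follows that
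\[
|JH|\le N^C\eta,\qquad \partial_H(J^*v)=\sqrt N\,\Omega+O(N^C\eta).
\]
Now $J^*v$ is the gradient of $\langle v,F\rangle$, so commuting two derivatives of this function costs $O(N^C\eta)$. It therefore suffices to bound $\langle v,(\partial_{H'}J)H\rangle$ for unit $H'$, with $H$ held fixed.

Let $(e_1,e_2)=\eta^{-1}(\mathbf J-i\eta)(0,H)$, computed at our point. Its norm is at most $N^C$. At nearby points put $(y_1,y_2)=\mathbf R(e_1,e_2)$. Then $Jy_2=\eta(e_1+iy_1)$ identically, and $y_2=H$ at our point. Differentiating along $H'$,
\[
\langle v,(\partial_{H'}J)H\rangle=-\langle J^*v,\partial_{H'}y_2\rangle+\langle v,i\eta\,\partial_{H'}y_1\rangle=O(N^C\eta).
\]
This proves (\ref{second}).

\textsl{Step 3.} Put $E(t)=Z_t^*Z_t-1$. Then $-\sqrt N E'$ and $-E''$ are the entrywise expressions for $J^*v$ and $\Omega$, evaluated at $Z_t$. The polar factor of $Z_t$ is within $|E|$ of $Z_t$. Choose $C_1$ large. As long as $|t|\le N^{-C_1}$, $|E|\le N^{-C_1}\eta$ and $\sqrt N|E'|\le\frac32\eta$, Step 2 applies to this polar factor and gives $|E''|\le N^C\eta$. Since $E(0)=0$ and $\sqrt N|E'(0)|\le\eta$, these bounds persist for $|t|\le N^{-C}$.
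\end{proof}

We shall use Tur\'an's second main theorem \cite[Ch.~5]{Mo}. If $1=|z_1|\ge\dots\ge|z_r|$ and $m\ge1$, then for all complex $c_j$
\begin{equation}\label{turan}
\max_{m<p\le m+r}\Bigl|\sum_{j=1}^rc_jz_j^p\Bigr|\ge2\Bigl(\frac r{8e(m+r)}\Bigr)^r\min_{1\le l\le r}|c_1+\dots+c_l| .
\end{equation}

\begin{lemma}\label{least}
With probability at least $1-N^{-7}$, for all $k\le n$,
\[
\sigma_k>\eta_k:=\exp\bigl(-C_0Nk^{-1/2}\ln^2N\bigr),
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For two distinct rows $i,i'$ put $c_j=U_{ij}\overline{U_{i'j}}$, and similarly for columns. With probability at least $1-N^{-8}$, for all such pairs and all nonempty proper subsets $\mathcal I$,
\begin{equation}\label{subset}
\Bigl|\sum_{j\in\mathcal I}c_j\Bigr|\ge N^{-C\,\#\mathcal I}.
\end{equation}
Indeed, given row $i$, row $i'$ is uniform on the unit sphere of its orthogonal complement. The restriction of row $i$ to $\mathcal I$ has a component in that complement of squared norm at least $\frac12\min|U_{ij}|^2$. This minimum exceeds $N^{-12}$ with probability at least $1-N^{-9}$, and a union bound gives (\ref{subset}). We also assume the conclusion of Lemma \ref{line} for every $\eta_k$.

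Suppose $\sigma_k\le\eta_k$. Let $\Pi$ be the projection on the $k$ lowest singular directions in $\cA_0$. Take a column of $\Pi$ with the largest diagonal entry, which is at least $k/N^2$, and divide by that entry. This gives $v\in\cA_0$ with largest entry $1=\max|v_{ij}|$, with $|v|^2\le N^2/k$, and with $|J^*v|\le\eta_k|v|$.

Put $r_0=16N/\sqrt k$. For $\theta=\frac14$ or $\theta=\frac1{16}$, some row or column has an entry of modulus at least $4\theta$ and at most $r_0$ entries of modulus at least $\theta$. For if the row containing the entry $1$ fails with $\theta=\frac14$, more than $r_0$ columns contain an entry of modulus at least $\frac14$. At most $r_0^2$ entries of $v$ have modulus at least $\frac1{16}$, so one of these columns works.

By symmetry assume that it is row $i$, and that $v_{ij_0}\ge4\theta$. Column $j_0$ sums to zero, so at least $N/17$ rows $i'$ have $v_{i'j_0}\le\theta$. One of them has squared norm at most $17N/k$. For that row put $a_j=v_{ij}-v_{i'j}$. Then $\max|a_j|\ge3\theta$, and the set
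\[
\mathcal I=\{j:|a_j|>\tfrac12\max\nolimits_l|a_l|\}
\]
has $r\le CN/\sqrt k$ elements. If it contains every index, subtract $\min a_j$ from all the $a_j$. This keeps both bounds and makes $\mathcal I$ proper.

By Lemma \ref{line} applied to $v/N$, we have $|\sum_jc_je^{ita_j}|\le\eta_k$ for $|t|\le N^{-C}$. Take a step $\tau=N^{-C-2}$, and let $z_j$ be the numbers $e^{i\tau a_j}-1$ divided by their largest modulus. Taking $p$-th differences gives
\[
\Bigl|\sum_jc_jz_j^p\Bigr|\le N^{Cp}\eta_k\qquad(p\le N^2).
\]
The indices outside $\mathcal I$ contribute at most $0.6^p$. Apply (\ref{turan}) to the indices in $\mathcal I$, with $m=\lceil C_2r\ln N\rceil$ and $C_2$ large. By (\ref{subset}) the right side of (\ref{turan}) is at least $N^{-Cr}$, which exceeds $2\cdot0.6^m$. Hence $\eta_k\ge\exp(-Cr\ln^2N)$. This is false if $C_0$ is large enough.
\end{proof}

\subsection{Proof of Proposition \ref{jac}}

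Put $s_0=N^{-2/3}$. By Lemma \ref{count},
\[
\E\sum_k\ln\Bigl(1+\frac{\eta^2}{\max(\sigma_k,s_0)^2}\Bigr)\le CN^2\int_0^\infty\frac{\eta^2\sqrt s\,ds}{s(s^2+\eta^2)}\le C\sqrt\eta\,N^2 .
\]
It remains to show that $\Xi=\sum_{\sigma_k<s_0}\ln(1/\sigma_k)$ has expectation $o(N^2)$. The number $k_0$ of its terms satisfies $\E k_0\le CN^{5/3}$. On the event of Lemma \ref{least} we have $\Xi\le CN\sqrt{k_0}\,\ln^2N$, which contributes $O(N^{11/6}\ln^2N)$.

For the complementary event we use the Carbery--Wright inequality \cite{CW}. For a nonzero polynomial $P$ of degree $d$ in Gaussian variables, it states that
\[
\mathbb P(|P|\le\alpha\|P\|_2)\le Cd\,\alpha^{1/d}.
\]
So $\ln|P|$ has standard deviation $O(d\ln(2d))$. Applied to $\Delta$ and to $\Delta^{2n}\det JJ^*$, this shows that $\ln\det JJ^*$ has standard deviation $O(N^4\ln N)$. On the event of Lemma \ref{least} it is $O(N^3)$, because $\sigma_n\le2\sqrt N$. Therefore $\|\Xi\|_2=O(N^4\ln N)$. By the Cauchy--Schwarz inequality the complementary event contributes $O(N^{1/2}\ln N)$. This proves Proposition \ref{jac}.

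\section{Concluding Remarks}

We have determined the volume of $\cU_N$ up to a factor $e^{o(N^2)}$ and found that, to this accuracy, unitarity imposes no condition on a bistochastic matrix. To the same accuracy the unistochastic ensemble has the largest entropy that any measure on $\cB_N$ can have.

The strongest statement one could hope for is
\[
\vol(\cU_N)/\vol(\cB_N)\to1 .
\]
We conjecture that it is true, but we have not proved it. Theorem \ref{main} is compatible with a ratio tending to zero slowly. Corollary \ref{ham} gives the conjecture only after a change of $o(N^2)$ entries. The estimator of section 4 is analysed for a fixed number of steps and a fixed noise level, and so gives no rate in the term $o(N^2)$. The exact volume for any given $N\ge4$ also remains unknown.

\appendix

\section{The two error functions}

Here we prove Lemma \ref{curves}. The notation introduced in each subsection is local to it.

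\subsection{The function $v$}

Let $\Sigma$ be the real $2\times2$ conditional covariance matrix of $z$ given the observations. Then $v=\E\tr\Sigma$ and $-v'=2\,\E\tr\Sigma^2$ \cite{GWSV}. Hence $-v'\ge v^2$. Also $\int_0^\gamma v=\ln(1+\gamma)-I(y;|\tilde z|)$, where $y=\gamma z+\sqrt\gamma g$ \cite{GSV}, and $I(y;|\tilde z|)$ increases to $I_\eps$.

Write $z$ as a linear combination of $\tilde z$ and $y$ plus an independent Gaussian variable. The latter has variance $\sigma^2=(\gamma+\eps^{-2})^{-1}$. So $\sigma^2\le v\le(1+\gamma)^{-1}$, and $1/v-\gamma$ is bounded. Moreover $\Sigma$ is $\sigma^2/2$ times the identity plus a multiple of the conditional covariance of $\tilde z$. That covariance is the one of the problem with $\eps=0$, at another value of $\gamma$. Adding a positive multiple of the identity preserves the inequality $\E\tr\Sigma^2<(\E\tr\Sigma)^2$. It therefore suffices to prove $(1/v)'<2$ for $\eps=0$.

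Given $y$, the variable $\sqrt{1+\gamma}\,z$ is, after a rotation,
\[
\omega=\sqrt s+(x_1+ix_2)/\sqrt2 .
\]
Here $x_1,x_2$ are standard real Gaussians, and $s$ is exponential with mean $\gamma$. Put $\phi(s)=\E\,\mathrm{Var}(x_1\,|\,|\omega|)$ at fixed $s$, and $\bar\phi=\E\phi(s)$. Then $v=(1+\bar\phi)/(2+2\gamma)$. We claim that
\begin{equation}\label{phi}
\max\Bigl\{\frac1{(1+s)^2},\frac1{1+4s}\Bigr\}\le\phi(s)\le\frac1{1+2s}.
\end{equation}
The upper bound is the error of linear regression on $|\omega|^2$.

For the lower bound put $\beta=\sqrt{2s}$. Integration by parts in $\arg\omega$ shows that, for every polynomial $g$,
\[
q=(x_1\partial_2-x_2\partial_1)g-\beta(x_2-\partial_2)g
\]
has conditional mean zero given $|\omega|$. Hence $\phi\ge(\E x_1q)^2/\E q^2$. Let $H_j$ be the monic Hermite polynomials, and take $g=x_2-c\beta x_1x_2-c'\beta^2H_3(x_2)$. Then
\[
q=x_1-\beta\bigl(cH_2(x_1)+(1-c)H_2(x_2)\bigr)+\beta^2(c-3c')x_1H_2(x_2)+c'\beta^3H_4(x_2).
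\]
So $\E x_1q=1$ and
\[
\E q^2=1+4s\bigl(c^2+(1-c)^2\bigr)+8s^2(c-3c')^2+192s^3c'^2 .
\]
The minimum over $c,c'$ is $1+2s+16s^3/(3+8s+8s^2)$. The last fraction is at most $s^2$ and at most $2s$, which proves (\ref{phi}).

We have $\gamma^2\,d\bar\phi/d\gamma=\E[s\phi]-\gamma\bar\phi$. So the inequality $(1/v)'<2$ is equivalent to
\[
(1+\gamma)\E[s\phi]-\gamma\bar\phi+\gamma^2\bar\phi^2>0 .
\]
By the rules for Laplace transforms, the left side is the expectation of
\[
\Psi(s)=s\phi(s)-\int_0^s(1-t)\phi(t)\,dt+\int_0^s(\phi*\phi)(t)\,dt .
\]
By (\ref{phi}), $(\phi*\phi)(t)\ge t(1+t/2)^{-4}$. For $0<s\le1$, insert this and (\ref{phi}). The resulting lower bound for $\Psi$ vanishes at $0$ and has derivative
\[
\frac{1-s}{(1+s)^3}-\frac{1-s}{1+2s}+\frac s{(1+s/2)^4}\ \ge\ -\frac{s(1-s)}{(1+s)^2}+\frac s{(1+s/2)^4}\ >\ 0 .
\]
For $s\ge1$ we get
\[
\Psi(s)\ge\tfrac15-\bigl(\tfrac34\ln3-\tfrac12\bigr)+\tfrac{14}{81}>0 .
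\]
So $\Psi>0$ everywhere, as required.

\subsection{The function $u$}

We use the following facts from free probability \cite{Bi,V1,V5}. The law of $x$ has Cauchy transform $x-w$ and density $q/\pi$, where $q=\im w$ and $w$ is the root in the upper half plane of
\[
x=w+\frac{w}{w^2-\gamma}.
\]
The conditional expectation of $s$ given $x$ is $2\re(x-w)$. Its squared norm is the free Fisher information $\Phi=\frac4{3\pi}\int q^3dx$. The reciprocal $1/\Phi$ is superadditive under free convolution (the free Stam inequality). Finally, the derivative of the logarithmic energy $\iint\ln|x-x'|$ with respect to the variance of an added free semicircular element is $\Phi/2$.

Put $D=\gamma u=1-\Phi$ and $d=\gamma-\zeta^2$, so that $D=\E d$. Since $\zeta=2\re w-x$, the third root of the cubic equation for $w$ is $-\zeta$. With $P=\gamma/d$ this gives
\[
x=\frac\zeta d-\zeta,\qquad |w|^2=\frac{\gamma x}\zeta,\qquad
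q^2=\frac{P-(P-2\gamma)^2}{4\gamma}.
\]
Write $\gamma=\lambda(1+\lambda)/2$ with $\lambda>0$. The support corresponds to $\max(1,\lambda^2)\le P\le(1+\lambda)^2$. On it $\zeta$ is an odd, continuous, increasing function of $x$, and we extend it to a bounded continuous function. The range of $P$ shows that $u\to1$ as $\gamma\to0$ and $D\to\frac12$ as $\gamma\to\infty$. It also gives $1-|\zeta|/\sqrt\gamma=O(1/\gamma)$, and hence the statement about $\mathrm{sgn}\,x$.

By scaling, the logarithmic energy of $x$ has $\gamma$-derivative $u/2$. At $\gamma=0$ it equals $-\frac14$. For large $\gamma$ the formulas above give two semicircles of variance $\frac12$ centred at $\pm\sqrt\gamma$, with energy $\frac14\ln(2\gamma)-\frac18+o(1)$. This proves the formula for $\int_0^\gamma u$.

The free Stam inequality, applied to $b+s/\sqrt\gamma$, says that $D/(\gamma(1-D))$ is nonincreasing. This is the bound $(1/u)'\ge1$. It also gives
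\begin{equation}\label{stam}
D\le\frac\gamma{1+\gamma},\qquad \frac D{1-D}\ge\gamma\,\frac{D(1)}{1-D(1)}\quad(\gamma\le1).
\end{equation}
At $\gamma=1$ the integral is elementary:
\[
D(1)=\frac1{2\pi}\int_{1/4}^1\frac{(1-t)(2+t)\sqrt{4t-1}}{t^2}\,dt=\frac53-\frac{9\sqrt3}{4\pi}=0.42617\ldots
\]

Put $\psi=\gamma D'$. The remaining bound $(1/u)'\le2$ reads
\begin{equation}\label{ric}
\psi\ge D(1-2D).
\end{equation}
Implicit differentiation gives $\partial_\gamma w=\frac12\partial_x(w^2-\gamma)^{-1}$, so $\partial_\gamma q=-\partial_x(\zeta q)/(2\gamma)$. Differentiating $\Phi$ and integrating by parts, we find $\psi=\frac4{3\pi}\int q^3d\zeta$. In terms of $P$,
\begin{equation}\label{psi}
\gamma\psi=\frac1{6\pi}\int_1^\infty\Bigl(1-\frac{(P-2\gamma)^2}P\Bigr)_+^{3/2}\frac{dP}{\sqrt{P-1}} .
\end{equation}

\textsl{The case $\gamma\ge1$.} Substitute $\omega=(P-2\gamma)/\sqrt P$. Then $\sqrt P=\sqrt{2\gamma}\,e^\theta$ with $\sinh\theta=\omega/\sqrt{8\gamma}$. Integrate by parts and expand $\sqrt{P-1}=\sqrt P-\sum_{k\ge1}b_kP^{1/2-k}$, where $b_k>0$. We obtain
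\[
\gamma\psi=\frac1\pi\int_0^1\omega\sqrt{1-\omega^2}\,\Bigl(\omega+2\sum_{k\ge1}b_k(2\gamma)^{1/2-k}\sinh(2k-1)\theta\Bigr)d\omega .
\]
This decreases with $\gamma$. Hence $\frac12-D=\int_\gamma^\infty\psi(t)\,dt/t\le\psi(\gamma)$, which implies (\ref{ric}).

\textsl{The case $\gamma\le1$.} In (\ref{psi}) put $P=1+\lambda(2+\lambda)\beta$. Taking $\beta$ to have the beta law with parameters $(\frac12,\frac52)$, we get
\[
\psi=\frac{\lambda(2+\lambda)^2}{8(1+\lambda)}\,\E\Bigl(1-\frac{\lambda^2}P\Bigr)^{3/2},\qquad
\E\,\frac1P=\frac{4(3+2\lambda)}{3(2+\lambda)^2}.
\]
By Jensen's inequality,
\[
\psi\ge L(\lambda):=\frac{\lambda(2+\lambda)^2}{8(1+\lambda)}\Bigl(1-\frac{4\lambda^2(3+2\lambda)}{3(2+\lambda)^2}\Bigr)^{3/2}.
\]
For $\lambda\le0.4$ we have $L\ge\gamma(1+\gamma)^{-2}(1-\frac32\lambda^2)\ge\gamma(1-\gamma)(1+\gamma)^{-2}$. This is at least $D(1-2D)$, because $D\le\gamma/(1+\gamma)<\frac14$.

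The fraction subtracted in the bracket is convex in $\lambda$, so $L$ is log-concave. Its minimum on an interval is thus attained at an endpoint. Evaluating $L$ at the endpoints and using (\ref{stam}) gives
\[
\begin{array}{c|c|c|c}
\lambda&L>&D>&D(1-2D)\le\\\hline
{[0.4,\,0.88]}&0.126&0&0.125\\
{[0.88,\,0.96]}&0.092&0.380&0.0912\\
{[0.96,\,1]}&0.074&0.411&0.0732
\end{array}
\]
This proves (\ref{ric}) and completes the proof of Lemma \ref{curves}.

\section{Series--parallel networks}

Here we prove Lemma \ref{rules}. Put $\|M\|^2=N^{-2}\E|M|^2$, and write $M\approx M'$ if $\|M-M'\|\to0$.

\subsection{Graph matrices}

Consider a finite bipartite multigraph $\Gamma$ with row vertices, column vertices and two terminals. Each edge is marked by one of the six symbols $G^\ell,\overline{G^\ell}$. If $\Gamma$ has $|\Gamma|$ vertices, put
\[
M^\Gamma_{ij}=N^{1-|\Gamma|/2}\sum_\varphi\ {:}\prod_eG_e(\varphi){:}\ .
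\]
Here $\varphi$ numbers the row vertices injectively and the column vertices injectively by elements of $\{1,\dots,N\}$, and gives the terminals the numbers $i,j$. The factor $G_e(\varphi)$ is the corresponding entry of the matrix marked on $e$. Colons denote the Wick product.

Distinct Wick monomials are orthogonal. Hence $\|M^\Gamma\|^2=O(N^\iota)$, where $\iota$ is the number of isolated vertices other than terminals. For connected graphs the inner product of $M^\Gamma$ and $M^{\Gamma'}$ tends to the number of isomorphisms, acting on vertices and edges and preserving marks, types and terminals.

A \textsl{network} has one row terminal and one column terminal. It is defined recursively as one of the following:
\begin{itemize}
\item a single edge;
\item a series composition of an odd number, at least $3$, of non-series networks;
\item a parallel composition of at least $2$ non-parallel networks.
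\end{itemize}
Every vertex of a network lies on a self-avoiding path between the terminals. A non-series network has no vertex separating its terminals. A series network stays connected when its terminals are deleted.

Let $\cE,\cS,\cP$ be the Hilbert spaces spanned by the three kinds of network, with the limiting inner product. A sequence $M$ \textsl{represents} $h$, written $M\sim h$, if $\limsup_N\|M-M^{h'}\|\to0$ as finite combinations $h'$ tend to $h$. This is the map of Lemma \ref{rules}. It is linear, preserves limiting inner products and is closed under approximation.

To multiply two graph matrices, glue the graphs at the common terminals. Then sum over the ways of merging $m$ further pairs of vertices, one from each graph. By Wick's formula, sum also over the ways of cancelling pairs of coinciding conjugate edges, one from each graph. A term with $\iota$ isolated non-terminal vertices has squared norm
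\begin{equation}\label{power}
O(N^{\iota-m}).
\end{equation}

\subsection{Rule (E)}

A \textsl{bundle} is a parallel composition of any number of non-parallel networks, its branches. Multiply entrywise the matrices of a non-parallel network $\Gamma$ and a bundle $\Delta$.

Only merged vertices can become isolated. So by (\ref{power}) a term survives only if all merged vertices become isolated. All neighbours of such a vertex are merged or terminal. By connectedness, either nothing is merged, or the whole of $\Gamma$ cancels against one series branch of $\Delta$. If $\Gamma$ is an edge, it may cancel against an edge of $\Delta$. Thus
\[
M^\Gamma\circ M^\Delta\approx M^{\Gamma\parallel\Delta}+\sum_{\text{branches }\Delta_a}\langle\Gamma,\overline{\Delta_a}\rangle\,M^{\Delta\setminus\Delta_a}.
\]
This is the recursion for Wick monomials of a Gaussian family indexed by $\cE\oplus\cS$.

The entries of our matrices are identically distributed polynomials of bounded degree. By hypercontractivity, errors that vanish in $L^2$ vanish in every $L^p$, so the recursion may be iterated. It identifies $\cE\oplus\cS\oplus\cP$ with the centred square integrable functions of this Gaussian family. Under this identification $\cP$ is the sum of the chaoses of order at least two, and entrywise polynomials correspond to polynomials. Taking expectations shows that the joint moments of entries converge to Gaussian moments.

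By approximation, the entries of any $M_a\sim h_a\in\cE\oplus\cS$ converge jointly in law and with second moments. Admissibility makes the limit circularly symmetric.

Given $f$, choose finite combinations $h'$ close to $h$, and a centred polynomial $P(h')$ close to $f(h)$ in $L^2$. By uniform integrability, $\|f(M)-P(M^{h'})\|\to\|f(h)-P(h')\|$. So $f(M)\sim f(h)$. The first chaos component of $f(h)$ is its linear regression on the $h_a$. This proves (E).

\subsection{Rule (S)}

A \textsl{chain} is a series composition of $k\ge0$ non-series networks, its blocks, whose last terminal is a column vertex. The empty chain is a single vertex and gives the matrix $\sqrt N\,\mathbf 1$. Chains of odd length are exactly the networks. We define representation of vectors in the Hilbert space of all chains as before.

Let $\Gamma$ be a non-series network with terminals $p,o$, and let $\Delta$ be a chain with terminals $o,p'$ and first block $\Delta_1$. We claim that
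\begin{equation}\label{chain}
N^{-1/2}M^\Gamma M^\Delta\approx M^{\Gamma\Delta}+\langle\Gamma,\overline{\Delta_1}\rangle\,M^{\Delta\setminus\Delta_1}.
\end{equation}
Here $\Gamma$ may be read in either direction, and the last term is absent for the empty chain.

For the proof, call $o$ and the $m$ merged vertices \textsl{shared}. Call a shared vertex \textsl{dead} if it becomes isolated and is not $p$ or $p'$, and \textsl{alive} otherwise. By (\ref{power}), a term with $a$ alive vertices has squared norm $O(N^{1-a})$. Every neighbour of a dead vertex is shared. So every path in $\Gamma$ from a shared vertex to $p$ meets an alive vertex, and the same holds in $\Delta$ with $p'$. Only terms with $a=1$ survive.

If the alive vertex is $o$, no other vertex is shared, since any other vertex of $\Gamma$ is joined to $p$ avoiding $o$. This gives the first term of (\ref{chain}).

Otherwise the alive vertex meets every path from $o$ to $p$ in $\Gamma$, so it is $p$. All other vertices of $\Gamma$ are then dead, and all edges of $\Gamma$ cancel. In $\Delta$ the alive vertex meets every path from $o$ to $p'$, so it is the end of a block. All vertices of $\Delta$ before it are dead, and none after it is shared. Thus $\Gamma$ cancels against an initial part of $\Delta$. That part must be $\Delta_1$, since $\Gamma$ is not a series network. Summing over the isomorphisms gives the second term, and (\ref{chain}) follows.

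For a matrix $M$ put
\[
\mathbf M=N^{-1/2}\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.
\]
It acts by left multiplication on $2N\times N$ matrices. We place odd chains in the upper half and even chains in the lower half, and denote the empty chain by $\mathbf e$.

First let $W$ be a finite combination of networks. The chains built from $G^1$ and $W$, with every second block replaced by its adjoint, span a copy of the full Fock space over $\C^2$. By (\ref{chain}), $\mathbf G^1$ and $\mathbf W$ act on it asymptotically as sums of a creation and an annihilation operator. These are free standard semicircular elements $s_1$ and $s$ in the vacuum state.

We pass from operators to their functions as follows. Suppose Hermitian matrices $\mathbf A$ and a bounded self-adjoint operator $a$ satisfy $\mathbf AM^h\sim ah$ for all finite $h$. For nonreal $z$ the vectors $(a-z)h$ are dense, and the resolvents are uniformly bounded. Hence $M\sim h$ implies
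\[
(\mathbf A-z)^{-1}M\sim(a-z)^{-1}h .
\]
By approximation, $f(\mathbf A)M\sim f(a)h$ for continuous $f$ vanishing at infinity. In particular the spectral measures converge. The relation therefore extends to bounded $f$ that are continuous almost everywhere for the spectral measure of $h$.

Apply this to $\mathbf X=\mathrm{sgn}\,\mathbf G^1$. It acts as $b=\mathrm{sgn}\,s_1$, a symmetric Bernoulli element free from $s$. In particular $X\sim b\,\mathbf e\in\C G^1\oplus\cS$.

Apply it again to $\sqrt\gamma\,\mathbf X+\mathbf W$, which acts as $x=\sqrt\gamma\,b+s$. The law of $x$ has no atoms, so the matrix $M$ of rule (S) represents $f(x)\mathbf e$. As $f$ is odd, this vector is a sum of odd chains. Those of length one lie in $\mathrm{span}(G^1,W)$ and the longer ones lie in $\cS$. The inner products are those stated.

For general $W$, approximate it by finite unit combinations $W'\in\cE\oplus\cP$ orthogonal to $G^1$. The resolvent applied to $\mathbf e$ changes in norm by at most $\sqrt2\,|\im z|^{-2}\|W-W'\|$. So the resolvent relation on $\mathbf e$ passes to the limit, and with it the conclusion. This completes the proof of Lemma \ref{rules}.

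\end{document}
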